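\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\MM}{\mathbb{M}}

\begin{document}
\title{Spontaneous quantum synchronization beyond the revival time in a closed harmonic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two detuned oscillators attached to an isolated harmonic chain of $M$ sites can synchronize. The effect has been regarded as a transient, ended by reflections after a time proportional to $M$. We prove that this limit can be overcome without driving, nonlinearity or an external bath. We first give a necessary and sufficient condition for sustained synchronization on a semi-infinite chain, explicit for all couplings and attachment sites. When it holds, synchronization in a finite chain outlasts every power of $M$, its time-averaged error is $O(1/M)$, and generically it fails only during a fraction $e^{-cM}$ of the time. In a suitably designed chain it lasts without interruption up to the time $e^{cM}$. Measured by the mismatch of the two trajectories, the last three scalings are optimal among all closed harmonic networks, so the minimal size of the model is logarithmic in the desired lifetime. The bounds extend to quantum fluctuations. At any fixed distance and temperature, we find an open set of parameters in which uncoupled, detuned oscillators become synchronized and entangled and stay so for these times.
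\end{abstract}
\maketitle

\section{Introduction}
Interacting systems with different natural frequencies often end up sharing one rhythm \cite{Pikovsky}, and the quantum version of this effect is now a broad subject \cite{review}. It does not require nonlinearity. Harmonic oscillators in a common bath fall into step when one normal mode decays more slowly than the others, and they stay in step if that mode is decoupled from the bath \cite{Giorgi,Manzano}. Exact criteria are available for Markovian dynamics \cite{Buca,Cakmak}. Beyond weak coupling, Henriet \cite{Henriet} showed in a rotating-wave model that an Ohmic bath can sustain synchronized oscillations through a system--bath bound state \cite{Zhang}. All these results use an infinite environment.

Benedetti \emph{et al.}\ \cite{Benedetti} removed this ingredient by attaching two oscillators to an isolated chain of $M$ sites. They obtained a sufficient condition for synchronization in the Rayleigh approximation, and they observed numerically that strong coupling synchronizes and entangles two uncoupled oscillators attached to the same site. In each of their scenarios synchronization deteriorates at the revival time $\tau_R\propto M$, and their distant oscillators never become entangled. Synchronization in closed systems has since been studied perturbatively in disordered spin models \cite{Loizeau}. We know of no result that fixes how long, or how accurately, a finite harmonic network can keep two oscillators synchronized.

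Here we answer this question in the model of Ref.~\cite{Benedetti}, with no approximation of the dynamics. The mechanism is the bound state of Refs.~\cite{Henriet,Zhang}, and our first step is to determine exactly when it synchronizes the pair (Theorem~\ref{t1}). The main result (Theorem~\ref{t2}) concerns finite chains. It raises the lifetime from order $M$ to more than any power of $M$ in the uniform chain, and to $e^{cM}$ in a designed one. Theorem~\ref{t3} shows that no closed network improves on the exponential scaling. Theorem~\ref{t4} shows that distant, detuned oscillators can stay entangled over the same times.

Several tools come from the theory of equilibration. That rationally independent frequencies make recurrences exponentially rare goes back to Refs.~\cite{Kac,Mazur}. It was proved for free fermions in Ref.~\cite{Riddell}, assuming a generic spectrum and extended modes, two properties that we establish for the present model. General recurrence times are treated in Ref.~\cite{Kotowski}. Exponential-sum bounds have been used to control free lattices for times of the order of their size \cite{Gluza}, and we use bounds of higher order to go past the revivals. The designed chain adapts the fact that an empirical characteristic function is accurate on an exponentially long interval \cite{Csorgo}.

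Section~\ref{s2} presents the model, and Sec.~\ref{s3} the condition for synchronization. Section~\ref{s4} treats finite chains and the universal limits. Section~\ref{s5} is devoted to fluctuations and entanglement, and Sec.~\ref{s6} concludes. The longer estimates are in the Appendixes.

\section{Dynamical model}\label{s2}
Two oscillators, the \emph{probes}, are attached to sites $1\le m\le n$ of a chain with fixed ends, $X_0=X_{M+1}=0$. With unit masses and $\hbar=k_B=1$, the Hamiltonian is $H=H_S+H_E+H_I$, where
\begin{align}
H_S&=\tfrac12\sum_{a=1,2}(p_a^2+\omega_a^2x_a^2)+\tfrac\lambda2(x_1-x_2)^2,\nonumber\\
H_E&=\tfrac12\sum_{j=1}^M(P_j^2+\Omega_0^2X_j^2)+\tfrac g2\sum_{j=0}^M(X_{j+1}-X_j)^2,\nonumber\\
H_I&=K(x_1X_m+x_2X_n),
\end{align}
and $\Omega_0,g,K>0$. The sites $m,n$ stay fixed as $M$ grows. The index $a$ refers to probes, $i,j$ to sites, and $\alpha,\beta$ to either. We put $|\alpha|=0$ for a probe and $|\alpha|=j$ for site $j$.

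Collecting all coordinates in $\mathbf x$ and all momenta in $\mathbf p$, we have $H=\frac12(\mathbf p^T\mathbf p+\mathbf x^TV_M\mathbf x)$. The probe and chain blocks of $V_M$ are $V_S$ and $V_E$, and $V$ is the operator for $M=\infty$. We assume stability, which means that the spectrum of $V$ lies in a compact interval $I\subset(0,\infty)$. The spectra of its compressions $V_M$ and $V_E$ then lie in $I$ too. The chain has the dispersion relation
\begin{equation}
z(k)=\Omega(k)^2=\Omega_0^2+2g(1-\cos k),\quad 0\le k\le\pi,
\end{equation}
and the band $[z_-,z_+]=[\Omega_0^2,\Omega_0^2+4g]$. A \emph{bound state} is a normalized eigenvector $\psi$ of $V$. We write $\nu^2$ for its eigenvalue and $u=(u_1,u_2)$ for its probe components.

Initially the probes are in any state with finite second moments. They are uncorrelated with the chain, which is in the Gibbs state of $H_E$ at temperature $T\ge0$. Positive constants $c,C$ may change from line to line but never depend on $M$ or $t$.

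\subsection{Synchronization}
As in Refs.~\cite{Giorgi,Benedetti}, two signals are compared through their Pearson coefficient
\begin{equation}
\mathcal C(t)=\overline{\delta f_1\delta f_2}\Big/\sqrt{\overline{\delta f_1^2}\;\overline{\delta f_2^2}} .
\end{equation}
The bar is the average over $[t,t+\Delta t]$ for a fixed $\Delta t>0$, and $\delta f=f-\overline f$. Unless stated otherwise, $f_a=\av{x_a}$. We use two measures of error,
\begin{equation}
\mathcal D(t)=1-\mathcal C(t)^2,\qquad d(t)=\av{x_2(t)}-\rho\av{x_1(t)},
\end{equation}
the \emph{defect} and the \emph{mismatch} for an amplitude ratio $\rho$. Long-time averages are written $\MM[f]=\limsup_{\tau\to\infty}\tau^{-1}\int_0^\tau f\,dt$.

On the semi-infinite chain we say that the probes \emph{lock} if there is a frequency $\nu$ such that, for almost all initial mean positions and momenta,
\begin{equation}
\av{x_a(t)}=b_a\cos(\nu t+\varphi)+o(1),\qquad t\to\infty,
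\end{equation}
with real $b_1,b_2\neq0$. Locking implies $\mathcal C\to\pm1$. It is more demanding than the synchronization of decaying signals described by the Rayleigh condition, because the amplitudes must survive.

\subsection{Dynamics}
With $W=V_M^{1/2}$, the Heisenberg equations are solved by
\begin{equation}\label{sol}
\mathbf x(t)=\cos(Wt)\,\mathbf x+W^{-1}\sin(Wt)\,\mathbf p,\quad \mathbf p(t)=\dot{\mathbf x}(t).
\end{equation}
Single out a normal mode $\psi$, with frequency $\nu$ and probe components $u$. Its variables $Q=\psi\cdot\mathbf x$ and $P=\psi\cdot\mathbf p$ oscillate freely, and we call their covariance matrix $\Sigma(t)$. The other modes $\phi_\ell$, with frequencies $\Omega_\ell$, reach the probes through
\begin{align}
R^h_{a\alpha}(t)&=\sum_\ell\Omega_\ell^h\,\phi_\ell(a)\phi_\ell(\alpha)\,e^{-i\Omega_\ell t},\quad h=0,\pm1,\label{Rh}\\
R(t)&=\sum_{h,a,\alpha}e^{-\gamma|\alpha|}\,|R^h_{a\alpha}(t)| .\label{R}
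\end{align}
Each $|R^h_{a\alpha}|$ is bounded by a constant that depends only on $I$. Let $\sigma_S(t)$ be the symmetrized covariance matrix of the probes. Let the superscript ``eq'' refer to the Gibbs state of the full Hamiltonian at temperature $T$. We define the \emph{locked orbit}
\begin{equation}\label{orb}
\sigma_{\rm orb}(t)=\sigma_S^{\rm eq}+uu^T\otimes[\Sigma(t)-\Sigma^{\rm eq}].
\end{equation}

\begin{lemma}\label{l1}
There are $\gamma,C>0$, depending only on $I$, $n$, $T$ and the initial state of the probes, such that
\begin{align}
|\av{x_a(t)}-u_a\av{Q(t)}|&\le CR(t),\label{mean}\\
\|\sigma_S(t)-\sigma_{\rm orb}(t)\|&\le CR(t).\label{cov}
\end{align}
This also holds for a nonuniform nearest-neighbor chain, provided the full spectrum lies in $I$.
\end{lemma}
The proof is in Appendix~\ref{a1}. The whole problem is thus reduced to bounding $R(t)$.

\section{A necessary and sufficient condition for synchronization}\label{s3}
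We begin with $M=\infty$. Let ${\rm neg}(B)$ be the number of strictly negative eigenvalues of $B$, and define
\begin{align}
B_\pm&=\pm(z_\pm-V_S)-\frac{K^2}{g}\Gamma_\pm,\\
\Gamma_\pm&=\begin{pmatrix}m&(\mp1)^{n-m}m\\(\mp1)^{n-m}m&n\end{pmatrix}.
\end{align}
Put $U_j=\sin jk/\sin k$, extended by continuity to $k=0,\pi$. Let $N_0$ be the number of linearly independent solutions $u$, summed over $k\in[0,\pi]$, of
\begin{equation}\label{bic}
\begin{gathered}
U_mu_1+U_nu_2=0,\\
[V_S-z(k)]u+\frac{K^2}{g}U_{n-m}u_2\binom10=0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{t1}
The number of independent bound states is
\begin{equation}
N_b={\rm neg}(B_-)+{\rm neg}(B_+)+N_0 .
\end{equation}
The probes lock if and only if $N_b=1$ and the bound state has $u_1u_2\ne0$. In that case $\nu^2$ is its eigenvalue and $b_2/b_1=u_2/u_1$.
\end{theorem}

\begin{proof}
Outside the band write $z=\Omega_0^2+2g-g(\zeta+\zeta^{-1})$ with $0<|\zeta|<1$. The resolvent $(V_E-z)^{-1}$ has entries
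\begin{equation}\label{G}
G_{ij}(z)=\frac{\zeta^{|i-j|}-\zeta^{i+j}}{g(\zeta^{-1}-\zeta)} .
\end{equation}
Let $\mathcal G(z)$ be the $2\times2$ matrix of these entries for the attachment sites $m,n$. Eliminating the chain gives the Schur complement
\begin{equation}
F(z)=V_S-z-K^2\mathcal G(z),
\end{equation}
which is strictly decreasing in $z$ on each side of the band.

For $z<z_-$ the block $V_E-z$ is positive, so $V$ has exactly ${\rm neg}\,F(z)$ eigenvalues below $z$. As $z\uparrow z_-$ we have $\zeta\to1$ and $G_{ij}\to\min(i,j)/g$. Hence $F(z)$ decreases to $B_-$, and there are ${\rm neg}(B_-)$ eigenvalues below the band. In the same way $-F(z)$ decreases to $B_+$ as $z\downarrow z_+$, which counts the eigenvalues above it.

In the closed band the free recurrence has no nonzero square-summable solution, so a bound state vanishes on all sites $j\ge n$. Solving backward gives
\[
\psi(j)=\frac Kg\big[u_2U_{\max(n-j,0)}+u_1U_{\max(m-j,0)}\big].
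\]
The boundary condition $\psi(0)=0$ and the two probe equations are Eq.~(\ref{bic}). This proves the count.

Matrix elements of $(V-z)^{-1}$ are rational in $\zeta$, so $V$ has finitely many eigenvalues and no singular continuous spectrum. By Eq.~(\ref{sol}) and the Riemann--Lebesgue lemma, the vector of mean probe positions is
\[
\sum_\nu\Pi_\nu\Big[\av{x(0)}\cos\nu t+\av{p(0)}\frac{\sin\nu t}{\nu}\Big]+o(1),
\]
where $\Pi_\nu$ is the probe block of the eigenprojector at $\nu^2$. Its rank equals the multiplicity, because a bound state with $u=0$ would be an eigenvector of $V_E$, which has none.

With no eigenvalue the motion decays. With two distinct eigenvalues, almost every initial condition excites both frequencies. With one eigenvalue of multiplicity two, almost every initial condition gives an ellipse in the $(x_1,x_2)$ plane, whereas locking requires a segment. In the remaining case $\Pi_\nu=uu^T$, and the claim follows.
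\end{proof}

\subsection{Synchronization across the chain}
Take uncoupled, detuned probes, $\lambda=0$ and $\omega_1\ne\omega_2$. A bound state outside the band satisfies $F(\nu^2)u=0$. Since $G_{mn}\ne0$, it has $u_1u_2\neq0$. Equation~(\ref{bic}) can be solved only if $U_m=0$ at $z(k)=\omega_1^2$, or if
\begin{equation}\label{bic2}
(\omega_1^2-\omega_2^2)U_n=\frac{K^2}gU_mU_{n-m}\quad\text{at } z(k)=\omega_2^2 .
\end{equation}
Away from these hypersurfaces, the probes lock exactly when ${\rm neg}(B_-)+{\rm neg}(B_+)=1$. The phase diagram for any pair of sites is therefore determined by two $2\times2$ matrices.

\subsection{Coupling to a common chain node}
Suppose in addition that $m=n=1$ and $z_-<\omega_a^2<z_+$. Then $N_0=0$, and $B_\pm$ has one negative eigenvalue if $K>K_\pm$ and none otherwise, where
\begin{equation}
K_\pm^2=g\Big[\frac1{|z_\pm-\omega_1^2|}+\frac1{|z_\pm-\omega_2^2|}\Big]^{-1}.
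\end{equation}
The model is stable for $K^2G_{11}(0)(\omega_1^{-2}+\omega_2^{-2})<1$. Within this range, the probes lock if and only if
\begin{equation}
\min(K_-,K_+)<K\le\max(K_-,K_+).
\end{equation}
The common frequency solves $K^2G_{11}(\nu^2)\sum_a(\omega_a^2-\nu^2)^{-1}=1$.

Reference~\cite{Benedetti} uses $\omega_2=1.1$, $\Omega_0=0.4$ and $g=1.2$, in units $\omega_1=1$. Our formulas give $K_-=\sqrt{0.56}\approx0.748$, $K_+\approx1.52$, and stability up to $K\approx0.972$. This explains the synchronization seen there at $K=0.8$ and its absence at $K=0.1$. At $K=0.8$ the common frequency is $\nu\approx0.38$, slightly below the band edge $\Omega_0$.

\section{Synchronization beyond the revival time}\label{s4}
In a finite chain the emitted energy comes back. However, it is spread over about $M$ modes whose frequencies are not equally spaced, and we now show that it does not refocus on the probes for a very long time.

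\subsection{Lifetime in a finite chain}
Assume that the condition of Theorem~\ref{t1} holds. The following lemma is proved in Appendix~\ref{a2}.

\begin{lemma}\label{l2}
For large $M$, one mode of $V_M$ converges in norm to the bound state, and its frequency converges to $\nu$. The other $M+1$ modes have distinct frequencies $\Omega_\ell=\Omega(k_\ell)$ with $k_\ell\in[0,\pi]$, and:

(i) for each fixed $\alpha$, $\phi_\ell(\alpha)^2\le C_\alpha/M$ for all $\ell$;

(ii) an interval of length $\eta$ contains at most $\eta M+C$ of the $k_\ell$;

(iii) with $L=M+1$, the $k_\ell$ in $(0,\pi)$ are the solutions of $Lk+\delta(k)\in\pi\mathbb Z$, and
\[
\phi_\ell(a)\phi_\ell(\alpha)=\frac2L\Phi(k_\ell;a)\Phi(k_\ell;\alpha)+O(L^{-2})
\]
uniformly on compact subsets of $(0,\pi)$, for fixed $\alpha$. The functions $\delta$ and $\Phi$ are smooth in $k$ and independent of $M$.
\end{lemma}

We use the localized mode of the finite chain as $\psi$ in Eqs.~(\ref{Rh})--(\ref{orb}), and we set $\rho=u_2/u_1$ for this mode. Statements about $\mathcal D$ assume that the bound state is excited, so that $u\cdot\av{x(0)}$ and $u\cdot\av{p(0)}$ are not both zero. This holds for almost every initial condition.

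\begin{theorem}\label{t2}
Suppose that the probes lock on the semi-infinite chain. Let $e(t)$ be any of $\mathcal D(t)$, $d(t)^2$ and $R(t)^2$. For every $\epsilon>0$ there is a time $t_0$ such that the following statements hold.

(a) For every $A>0$ and all $M\ge M_0(A,\epsilon)$,
\begin{equation}
e(t)\le\epsilon\quad\text{for all } t_0\le t\le M^A .
\end{equation}

(b) For all large $M$, $\MM[e]\le C/M$.

(c) If the $\Omega_\ell$ are rationally independent and $M$ is large, the long-time fraction of times with $e(t)>\epsilon$ is at most $2e^{-c\epsilon M}$. If $\omega_1^2,\omega_2^2,\Omega_0^2$ are shifted by a common amount $s\ge0$, independence holds for all large $M$, except for countably many $s$.

(d) For all large $M$, the frequencies and nearest-neighbor couplings of the sites beyond $n$ can be chosen so that the spectrum stays in $I$ and
\begin{equation}
e(t)\le\epsilon\quad\text{for all } t_0\le t\le e^{c_\epsilon M},
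\end{equation}
with $c_\epsilon>0$. The values of $\nu$ and $u$ are exactly those of the semi-infinite chain.
\end{theorem}

\begin{proof}
We first reduce everything to $R$. Equation~(\ref{mean}) gives $d^2\le CR^2$. The signal $\av{Q(t)}$ is a sinusoid whose amplitude and frequency have nonzero limits as $M\to\infty$. Hence $\overline{\delta\av{Q}^2}\ge c$ on every window.

Regard the signals as vectors in $L^2$ of the window. By Eq.~(\ref{mean}), the sine of the angle between the lines spanned by $\delta\av{x_a}$ and $\delta\av{Q}$ is at most $C(\overline{R^2})^{1/2}/|u_a|$. Sines of angles between lines obey the triangle inequality, and $\sqrt{\mathcal D}$ is such a sine. Therefore
\begin{equation}\label{red}
\mathcal D(t)\le C\,\overline{R^2}.
\end{equation}

Parts (a) and (d) now follow from the bounds on $R$ in Appendixes~\ref{a3} and~\ref{a4}.

For (b), the frequencies are distinct, so Lemma~\ref{l2}(i) and $\sum_\ell\phi_\ell(\alpha)^2\le1$ give
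\begin{equation}\label{var}
\MM\big[|R^h_{a\alpha}|^2\big]=\sum_\ell\Omega_\ell^{2h}\phi_\ell(a)^2\phi_\ell(\alpha)^2\le v,\quad v=\frac CM,
\end{equation}
uniformly in $\alpha$. By the Cauchy--Schwarz inequality, $R^2$ is at most a constant times a convex combination of the $|R^h_{a\alpha}|^2$. This proves (b).

For (c), the Kronecker--Weyl theorem turns long-time averages into averages over independent uniform phases. Hoeffding's inequality \cite{Hoeffding} states that independent centered variables with $|Y_\ell|\le y_\ell$ satisfy $\Pr(|\sum Y_\ell|>y)\le2\exp(-y^2/2\sum y_\ell^2)$. Applied to real and imaginary parts, it gives
\[
\Pr\big(|R^h_{a\alpha}|>y\big)\le4e^{-y^2/4v}.
\]
Integrating this tail yields $\MM[\exp(|R^h_{a\alpha}|^2/20v)]\le2$. Jensen's inequality, applied to the convex combination and to the window average, gives $\MM[\exp(cMe(t))]\le2$. Markov's inequality then gives the stated fraction.

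Finally, the shift replaces $V_M$ by $V_M+s$. For integers $q_\ell$ not all zero, the function $\sum_\ell q_\ell(\Omega_\ell^2+s)^{1/2}$ is analytic to the right of its largest branch point. Its derivative diverges at that point, so it is not identically zero and has countably many zeros. There are countably many choices of $M$ and $(q_\ell)$.
\end{proof}

Part (a) needs no genericity assumption, and it covers every instant of the interval, including all multiples of $\tau_R$. It is an asymptotic statement, so it does not conflict with the revivals seen at $M=300$ in Ref.~\cite{Benedetti}. It shows that, in the locked phase, their effect on the probes vanishes as the chain grows.

\subsection{Limits for any closed network}
We next ask whether another topology could do better. Consider any stable closed harmonic network of $N$ oscillators, any two of its nodes, any initial state and any ratio $\rho$. Suppose that $d(0)\ne0$, and put $d_*=\sup_t|d(t)|\ge|d(0)|$.

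\begin{theorem}\label{t3}
(a) $\MM[d^2]\ge d_*^2/2N$.

(b) $|d(t)|>d_*/2$ during a long-time fraction at least $16^{-N}$.

(c) For every $t_0>0$ there is a time
\[
t_0\le t\le t_0\big(1+4d_*/|d(0)|\big)^{2N}
\]
at which $|d(t)|\ge|d(0)|/2$.
\end{theorem}

\begin{proof}
The function $d$ is a combination of at most $2N$ exponentials $e^{\pm i\Omega t}$. Hence $d^p$ is a combination of at most $D_p=\binom{2N+p-1}{p}$ distinct exponentials. The Cauchy--Schwarz inequality and Parseval's identity give
\[
d_*^{2p}\le D_p\,\MM[d^{2p}].
\]
The case $p=1$ is (a). For $p=2N$ we have $D_p\le2^{4N-2}$. If $f$ is the lower limit of the fraction in (b), then $\MM[d^{4N}]\le d_*^{4N}(f+16^{-N})$. Thus $f\ge3\cdot16^{-N}$.

For (c), the translates $d(\cdot+qt_0)$, $q=0,1,\dots$, lie in the ball of radius $d_*$ of a real space of dimension at most $2N$, equipped with the supremum norm. By comparison of volumes, this ball contains at most $Z=(1+4d_*/|d(0)|)^{2N}$ points at mutual distances greater than $|d(0)|/2$. So two translates with $0\le q\le Z$ are within $|d(0)|/2$ of each other. The norm is translation invariant, and therefore $|d(qt_0)-d(0)|\le|d(0)|/2$ for some $1\le q\le Z$.
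\end{proof}

By Eq.~(\ref{sol}), $d_*$ is bounded independently of $N$ for fixed $\rho$ and a fixed preparation of the probes, as long as the normal frequencies stay away from zero. The scalings in Theorem~\ref{t2}(b)--(d) are thus optimal for the mismatch, up to the values of the constants. In particular, keeping the mismatch below a fixed fraction, less than one half, of its initial value throughout $[t_0,\tau]$ requires
\begin{equation}
N_{\min}=\Theta(\ln\tau)
\end{equation}
oscillators. Avoiding the first reflection would take a number proportional to $\tau$.

\section{Synchronization and quantum correlations}\label{s5}
\subsection{Synchronization of fluctuations}
By Eq.~(\ref{cov}), all four parts of Theorem~\ref{t2} apply to $e(t)=\|\sigma_S(t)-\sigma_{\rm orb}(t)\|^2$, at any temperature. On the orbit, the position variance of probe $a$ is a constant plus $u_a^2\Sigma_{QQ}(t)$. The function $\Sigma_{QQ}$ oscillates at frequency $2\nu$ unless $\Sigma(0)$ is stationary, that is, unless $\nu^2\Sigma_{QQ}=\Sigma_{PP}$ and $\Sigma_{QP}=0$.

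Suppose that $\Sigma(0)$ is not stationary for $M=\infty$. Then the derivation of Eq.~(\ref{red}) applies with $\Sigma_{QQ}$ in place of $\av{Q}$. Theorem~\ref{t2} therefore holds also for the Pearson defect of the two variances, even if all mean values vanish.

\subsection{Coupling to distant nodes}
Protected modes are known to entangle identical oscillators, both at a common site and at a distance \cite{Paz,Kajari,Wolf}. Detuned oscillators can be entangled by strong coupling to a common bath \cite{Correa,Benedetti}. To treat probes that are both detuned and distant, we use a bound state close to the band edge. Such states are very extended, a fact exploited in waveguide QED \cite{Calajo}.

Let $\lambda=0$, fix any $m\le n$, and set
\begin{equation}\label{scal}
\omega_a^2=\Omega_0^2+w_a\frac{K^2}g,\qquad
B=\begin{pmatrix}w_1-m&-m\\-m&w_2-n\end{pmatrix},
\end{equation}
with $0<w_1<w_2$ and $\det B<0$. The matrix $B$ has one negative eigenvalue $-y_0$. Its eigenvector is $\hat u=(\cos\theta,\sin\theta)$ with $0<\theta<\pi/2$, because the off-diagonal entry is negative.

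Prepare each probe in its own squeezed vacuum, with the same parameter $r>0$, so that the position variance is reduced by $e^{-2r}$. The state is then Gaussian at all times. Its logarithmic negativity is $\mathcal E=\max(0,-\ln\tilde\nu)$, where $\tilde\nu$ is the smallest symplectic eigenvalue of the partially transposed covariance matrix, normalized to one in the vacuum \cite{Vidal}. Define $\kappa=\coth(\Omega_0/2T)$, and define $\xi\ge0$ by
\begin{equation}\label{xi}
\cosh2\xi=\cos^22\theta\,\cosh(\ln\kappa)+\sin^22\theta\,\cosh2r .
\end{equation}

\begin{theorem}\label{t4}
For all sufficiently small $K$ the probes lock. As $K\to0$, uniformly along the locked orbit of the semi-infinite chain,
\begin{equation}\label{E}
\mathcal E\to\max\big(0,\;\xi-\tfrac12\ln\kappa\big).
\end{equation}
The limit is positive if and only if $e^{2r}>\kappa$. For $m<n$, the choice $(w_1,w_2)=(m,n)$ gives $\xi=r$, whatever the distance.
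\end{theorem}

\begin{proof}
As $K\to0$, $V$ converges in norm to $\Omega_0^2\mathbb I_2\oplus V_E$, so the model is stable for small $K$. We have $B_-=(K^2/g)B$ and $B_+\to4g\,\mathbb I_2$. At $z(k)=\omega_a^2$ the wave number tends to zero, so $U_j>0$ for $1\le j\le n$. In particular $U_m\ne0$, and Eq.~(\ref{bic2}) fails because its left side is negative and its right side is not. Thus $N_0=0$ and $N_b=1$, and the probes lock.

Write $\nu^2=\Omega_0^2-yK^2/g$ with $y>0$. The equation $F(\nu^2)u=0$ reads
\[
\big[{\rm diag}(w_1,w_2)+y-g\mathcal G(\nu^2)\big]u=0 .
\]
Since $g\mathcal G\le\Gamma_-$, it gives $u^T(B+y)u\le0$, so $y\le y_0$. Hence $\nu\to\Omega_0$ and $g\mathcal G\to\Gamma_-$. Any limit point of $(y,u/\|u\|)$ solves $(B+y)u=0$ with $y\ge0$. Therefore $y\to y_0$ and, up to a sign, $u/\|u\|\to\hat u$.

The chain components are $\psi(j)=-K(G_{jm}u_1+G_{jn}u_2)$, and Eq.~(\ref{G}) gives $0<G_{ij}\le\min(i,j)\zeta^{|i-j|}/g$. Their total weight is thus at most $CK^2/(1-\zeta)$. From $g(1-\zeta)^2/\zeta=yK^2/g$ we find $1-\zeta\sim\sqrt{y_0}\,K/g$, so this weight is $O(K)$. The bound state concentrates on the probes, and $u\to\hat u$.

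In vacuum units at frequency $\Omega_0$, both $\sigma_S^{\rm eq}$ and $\Sigma^{\rm eq}$ tend to $\kappa$ times the identity, while $\Sigma(0)\to{\rm diag}(e^{-2r},e^{2r})$. The limiting orbit therefore consists of a rotating squeezed vacuum in the mode $\hat u$ and a thermal state in the orthogonal mode. Its time dependence is a common phase rotation of the two probes, which is local and leaves $\mathcal E$ unchanged.

At zero phase there are no position--momentum correlations, and the two blocks are
\[
\sigma_{x,p}=\kappa(\mathbb I_2-\hat u\hat u^T)+e^{\mp2r}\hat u\hat u^T .
\]
The squared symplectic eigenvalues after partial transposition are the eigenvalues of $\sigma_xZ\sigma_pZ$, where $Z={\rm diag}(1,-1)$. This matrix has determinant $\kappa^2$ and trace
\[
(1+\kappa^2)\cos^22\theta+2\kappa\cosh2r\,\sin^22\theta=2\kappa\cosh2\xi .
\]
Its eigenvalues are $\kappa e^{\pm2\xi}$, and Eq.~(\ref{E}) follows by continuity. Since $\sin2\theta\ne0$, Eq.~(\ref{xi}) shows that $2\xi>\ln\kappa$ exactly when $2r>\ln\kappa$. For $(w_1,w_2)=(m,n)$ the diagonal of $B$ vanishes, so $\theta=\pi/4$.
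\end{proof}

Given a distance, a temperature and a target value of $\mathcal E$, we can choose $r$ and then $K$ so that the whole orbit exceeds the target. The conditions used above are strict inequalities and the eigenvalue is isolated, so this remains true on an open set of parameters. The orbit of the finite chain approaches that of the semi-infinite one (Appendix~\ref{a1}). By Theorem~\ref{t2}, the entanglement then persists in a finite closed chain for $t_0\le t\le M^A$, and up to exponentially long times in the designed chain. The price of distance is a small $K$, and with it a small detuning, of order $K^2/g$.

For $e^{2r}<\kappa$ and small $K$, we have instead $\tilde\nu>1$ on the whole orbit. The probes are then locked but separable \cite{Simon}. At nonzero temperature, synchronization alone does not certify entanglement.

\section{Conclusions}\label{s6}
The revival time does not limit spontaneous synchronization in a closed linear system. If the semi-infinite model has exactly one bound state and both probes take part in it, the finite uniform chain keeps them synchronized for longer than any power of its size. A designed chain does so for an exponentially long time, and no harmonic network has a better scaling. The same bounds govern fluctuations, and they protect the entanglement of distant, detuned probes.

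Some questions remain open. We have not made $t_0$ and $M_0$ explicit, so the theorems do not say how long a chain an experiment would need. For the uniform chain, we have shown that failures are generically exponentially rare, but not that the first one comes exponentially late. Finally, the probe sites are fixed as $M$ grows, so the cross-talk between opposite ends studied in Ref.~\cite{Benedetti} is not covered.

\appendix
\section{The locked orbit}\label{a1}
We prove Lemma~\ref{l1}. Split the probe rows of the phase-space propagator (\ref{sol}) as $S=S_\psi+S_R$. The first part maps the initial variables to $u_aQ(t)$ and $u_aP(t)$. The entries of the second are, up to signs, real or imaginary parts of the $R^h_{a\alpha}$. Only the probes have nonzero initial means, so Eq.~(\ref{mean}) follows.

Let $f(z)=\coth(\sqrt z/2T)/2\sqrt z$. The position and momentum blocks of the full equilibrium covariance $\sigma^{\rm eq}$ are $f(V_M)$ and $V_Mf(V_M)$. The initial covariance of the chain is given by the same functions of $V_E$. Both functions are analytic near $I$. By Bernstein's theorem they are approximated on $I$ by polynomials $\mathcal P$ of degree $l$ with error at most $Ce^{-2\gamma l}$, for some $\gamma>0$.

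For a site $j>n+l$ we have $\mathcal P(V_M)|j\rangle=\mathcal P(V_E)|j\rangle$, because the couplings are between nearest neighbors. Hence each block of $\Xi=\sigma(0)-\sigma^{\rm eq}$ obeys
\[
|\Xi_{\alpha\beta}|\le Ce^{-2\gamma\max(|\alpha|,|\beta|)}\le Ce^{-\gamma(|\alpha|+|\beta|)} .
\]
Since $\sigma^{\rm eq}$ is stationary, $\sigma_S(t)=\sigma_S^{\rm eq}+S\,\Xi\,S^T$. The term $S_\psi\Xi S_\psi^T$ equals $uu^T\otimes[\Sigma(t)-\Sigma^{\rm eq}]$. Every other term contains a factor $S_R$, and all propagator entries are bounded, so these terms are at most $CR(t)$. This is Eq.~(\ref{cov}).

The same polynomial approximation gives a continuity property. Suppose that a chain agrees with the uniform one on more and more initial sites, and that its localized mode and frequency converge to $\psi$ and $\nu$. Then $\sigma_S^{\rm eq}$, $\Sigma^{\rm eq}$ and $\Sigma(0)$ converge to their semi-infinite values, and so does the orbit as a set.

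\section{Normal modes of the finite chain}\label{a2}
We prove Lemma~\ref{l2}. Call \emph{core} the span of the probes and of the sites $1,\dots,n$. Apply the Lanczos algorithm to the compression of $V$ to the core, starting from $|n\rangle$. The orthogonal complement of the resulting subspace within the core is invariant and orthogonal to $|n\rangle$. It is therefore spanned by eigenvectors common to $V$ and all $V_M$, which we call dark.

List the Lanczos vectors in reverse order, followed by $|n+1\rangle,|n+2\rangle,\dots$. In this basis the rest of $V$ is a Jacobi matrix $J$, that is, a tridiagonal matrix with nonzero off-diagonal entries. Its rows for $j>n$ are those of the free chain. The corresponding part of $V_M$ is the truncation $J_M$, whose spectrum is simple. A square-summable solution for $J$ in the closed band vanishes on the tail, and hence everywhere. So $J$ has no eigenvalue there.

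By assumption $V$ has only one bound state. If it is dark, $J$ has no eigenvalue at all, and the spectrum of $J_M$ lies in the band. Otherwise there are no dark modes, and $J$ has one eigenvalue $\nu^2$ outside the band. By the min--max principle, $J_M$ then has at most one eigenvalue outside the band. The truncation of $\psi$ is an approximate eigenvector of $J_M$ with vanishing error. So this eigenvalue exists for large $M$ and tends to $\nu^2$. It is separated from the others by a gap, so its eigenvector tends to $\psi$.

(i) For $n\le j\le M$ we have $\phi_\ell(j)=\phi_\ell(M)U_{M+1-j}$, evaluated at $k_\ell$. The identity $U_{i+j}=U_i\cos jk+U_j\cos ik$ gives $U_l^2\le2(U_i^2+U_{l-i}^2)$. Averaging over $i=0,\dots,l$, we obtain
\[
U_l^2\le\frac4{l+1}\sum_{i=0}^lU_i^2 .
\]
Normalization then yields $\phi_\ell(j)^2\le4/(M+2-j)$, including at the band edges. The core components follow from $\phi_\ell(n)$ and $\phi_\ell(n+1)$ by a fixed number of steps of the three-term recurrence. This proves (i).

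(ii) Deleting the boundedly many core rows and columns of $J_M$ leaves a free chain, with wave numbers $\pi i/(M-n+1)$. Cauchy interlacing gives (ii).

(iii) Solve $[J-z(k)]\chi=0$ with first component equal to one. The components of $\chi$ are polynomials in $z(k)$, and no two consecutive ones vanish together. For $0<k<\pi$ and $j\ge n$ we can thus write $\chi(j)=Y(k)\sin[kj+\delta(k)]$, with $Y>0$ and $\delta$ smooth. The eigenvalue condition is $\chi(M+1)=0$. Put $\Phi=\chi/Y$. Its truncation to $M$ sites has squared norm $L/2+O(1)$, uniformly on compact subsets of $(0,\pi)$. This proves (iii).

\section{Suppression of the revivals}\label{a3}
We prove Theorem~\ref{t2}(a) for $R$. The terms of Eq.~(\ref{R}) with $|\alpha|>j_0$ add up to at most $Ce^{-\gamma j_0}$. It is therefore enough to treat one fixed $R^h_{a\alpha}$.

We use two classical bounds on $\mathcal S=\sum e^{2\pi i\vartheta(\ell)}$, where $\vartheta$ is real and smooth and $\ell$ runs over the integers of an interval of length at most $L$. The first is the Kusmin--Landau inequality (Ref.~\cite{Graham}, Theorem 2.1): if $\vartheta'$ is monotonic and $0<\Lambda\le|\vartheta'|\le\frac12$, then
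\begin{equation}\label{KL}
|\mathcal S|\le C/\Lambda .
\end{equation}
The second is van der Corput's (Ref.~\cite{Titchmarsh}, Theorems 5.9, 5.11 and 5.13): if $p\ge2$ and $0<\Lambda\le|\vartheta^{(p)}|\le C_0\Lambda$, then
\begin{equation}\label{vdC}
|\mathcal S|\le C\Big[L\Lambda^{\frac1{2^p-2}}+L^{1-2^{2-p}}\Lambda^{-\frac1{2^p-2}}\Big],
\end{equation}
where $C$ depends only on $p$ and $C_0$.

Fix an integer $p_0\ge2$ and $\eta>0$. The function $\Omega(k)$ is real analytic, periodic and not constant. Each of its first $p_0$ derivatives thus has finitely many zeros in $[0,\pi]$, and these include $0$ and $\pi$ for $\Omega'$. Remove open neighborhoods of all these zeros, of total length $\eta$. By Lemma~\ref{l2}(i) and (ii), the removed modes contribute at most $C\eta+o(1)$ as $M\to\infty$. This bound is uniform in $t$, and $C$ is independent of $p_0$ and $\eta$.

What remains is a finite union of closed intervals in $(0,\pi)$. On each of them, for large $L$, the map $k\mapsto k+\delta(k)/L$ has an inverse $\tilde k_L$, which tends to the identity together with its first $p_0$ derivatives. Label the modes so that $k_\ell=\tilde k_L(\pi\ell/L)$, and put
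\[
\vartheta(\ell)=-\frac t{2\pi}\,\Omega\big(\tilde k_L(\pi\ell/L)\big).
\]
Then, with constants depending on $p_0$ and $\eta$,
\begin{equation}\label{der}
c\,t/L^p\le|\vartheta^{(p)}|\le C\,t/L^p,\qquad 1\le p\le p_0 .
\end{equation}
By Lemma~\ref{l2}(iii), the coefficients in Eq.~(\ref{Rh}) are $2/L$ times a fixed smooth function of $k_\ell$, up to $O(L^{-2})$. Summation by parts bounds the contribution of the interval by $C(1+\max|\mathcal S|)/L$, where the maximum is over subintervals.

For $t\le L^{1/2}$ take $p_0=2$. By Eq.~(\ref{der}), $\vartheta'$ is monotonic and smaller than $\frac12$ in modulus for large $L$. Equation~(\ref{KL}) gives $|\mathcal S|\le CL/t$, so
\[
|R^h_{a\alpha}(t)|\le C\eta+C_\eta/t+o(1).
\]
We choose first $\eta$ and then $t_0$ to make this as small as required. Neither choice depends on $A$.

For later times take $p_0>A+1$. Every $t$ in $[L^{1/2},L^{p_0-1/2}]$ satisfies $L^{p-3/2}\le t\le L^{p-1/2}$ for some $2\le p\le p_0$. Equation~(\ref{vdC}) then applies with $cL^{-3/2}\le\Lambda\le CL^{-1/2}$. Since $2^{2-p}\ge4/(2^{p+1}-4)$, both of its terms give
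\[
|\mathcal S|/L\le CL^{-1/(2^{p+1}-4)} .
\]
Hence $|R^h_{a\alpha}(t)|\le C\eta+o(1)$ uniformly in this range, which extends beyond $M^A+\Delta t$. This completes the proof.

\section{A chain with exponential lifetime}\label{a4}
We prove Theorem~\ref{t2}(d), using the correspondence between measures and Jacobi matrices that also underlies chain mappings of environments \cite{Chin}. A probability measure with $D$ atoms is the spectral measure, in the first basis vector, of a $D\times D$ Jacobi matrix. The signs of the off-diagonal entries can be chosen freely. Any initial block of the matrix is determined by finitely many moments of the measure \cite{Teschl}.

Let $\mu=w\delta_{\nu^2}+\mu_c$ be the spectral measure of $J$, where $\mu_c$ is absolutely continuous and supported on the band, and $w=0$ if $\psi$ is dark. The projection of $|\alpha\rangle$ on the space of $J$ is a polynomial $\mathcal P_\alpha(J)$ applied to the first basis vector. For the semi-infinite chain, therefore,
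\begin{equation}\label{Rinf}
R^h_{a\alpha}(t)=\int z^{h/2}\mathcal P_a(z)\mathcal P_\alpha(z)\,e^{-i\sqrt z\,t}\,d\mu_c(z),
\end{equation}
which tends to zero as $t\to\infty$.

Fix $j_0>n$ so large that the terms of $R$ with $|\alpha|>j_0$ are as small as required. Choose $l$ so that the moments up to order $l$ determine $J$ through site $j_0$. Draw $M+1$ independent points from $\mu_c/(1-w)$, and let $\hat\mu$ give each of them the weight $(1-w)/(M+1)$.

By the law of large numbers, the moments of $\hat\mu$ converge in probability to those of $\mu_c$. We look for a polynomial $q$ of degree at most $l$ such that $(1+q)\hat\mu$ has exactly the moments of $\mu_c$ up to order $l$. This is a linear system for the coefficients of $q$. Its matrix tends to the positive definite Hankel matrix of $\mu_c$, and its right side tends to zero. For any $0<\eta<1$, with probability tending to one, $q$ thus exists and $|q|\le\eta$ on the band.

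The probability measure $w\delta_{\nu^2}+(1+q)\hat\mu$ almost surely has as many atoms as $J_M$ has rows. It defines a Jacobi matrix $J'$, with spectrum in $I$, that agrees with $J$ through site $j_0$. We take its later off-diagonal entries negative. Replacing $J_M$ by $J'$ changes only the frequencies and nearest-neighbor couplings beyond site $j_0$.

The new localized mode has frequency $\nu$, and it coincides with $\psi$ on the probes and on the sites $j\le j_0$. Indeed, it is unchanged if $\psi$ is dark, and otherwise its components are $\sqrt w\,\mathcal P_\alpha(\nu^2)$. It is normalized, so it tends to $\psi$ as $j_0$ grows. Lemma~\ref{l1} and Eq.~(\ref{red}) therefore apply.

For $|\alpha|\le j_0$, the new amplitudes are given by Eq.~(\ref{Rinf}) with $(1+q)\hat\mu$ in place of $\mu_c$. Dropping $q$ changes them by at most $C\eta$. At a fixed $t$, Hoeffding's inequality shows that the integrals against $\hat\mu$ and $\mu_c$ differ by more than $\eta$ with probability at most $4e^{-c_1M}$, where $c_1=c\eta^2$.

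Both integrals are Lipschitz in $t$, uniformly in $M$. Apply the union bound on a grid of spacing $\eta$ in $[0,e^{c_1M/2}]$, and over the finitely many $h,a,\alpha$. With probability tending to one, all these amplitudes are within $C\eta$ of their semi-infinite values on the entire interval. We now choose $\eta$ small, and then $t_0$ so large that the integrals (\ref{Rinf}) are small for $t\ge t_0$. Then $R(t)$ is as small as required for $t_0\le t\le e^{c_1M/2}$. Taking $c_\epsilon=c_1/3$ leaves room for the averaging window and proves the claim.

\end{document}
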